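\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Planar graphs with girth at least 5 are $(2,3)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(d_1,d_2)$-coloring of a graph splits its vertices into two classes that induce subgraphs of maximum degree at most $d_1$ and $d_2$, respectively.
Planar graphs with girth at least $5$ are known to have such a coloring when $(d_1,d_2)$ is $(3,4)$, $(2,6)$, or $(1,9)$.
We improve all three results by proving that these graphs are $(2,3)$-colorable and $(1,8)$-colorable.
Since some of them are not $(1,3)$-colorable, the first result answers a question of Choi and Raspaud.
We also prove that each of these graphs decomposes into a forest and a graph of maximum degree at most $3$, and that this bound is sharp.
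\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs, and we regard the girth of a forest as infinite.
A {\it $(d_1,\ldots,d_k)$-coloring} of a graph is a partition of its vertex set into classes $V_1,\ldots,V_k$ in which each vertex of $V_i$ has at most $d_i$ neighbors in $V_i$.
A graph that has one is {\it $(d_1,\ldots,d_k)$-colorable}, and such colorings are called {\it improper} or {\it defective}.
We allow empty classes; with two classes and at least two vertices this makes no difference.

With three or more classes, planar graphs are well understood.
They are $(0,0,0,0)$-colorable by the Four Color Theorem~\cite{AH,AHK} and $(2,2,2)$-colorable by a theorem of Cowen, Cowen, and Woodall~\cite{CCW}.
With two classes a girth condition is needed, and girth $4$ is not enough: no pair $(d_1,d_2)$ works for all triangle-free planar graphs (see~\cite{MO}).
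This makes girth $5$ the first case of interest.

For planar graphs with girth at least $5$, \v{S}krekovski~\cite{Sk} obtained the pair $(4,4)$, and a theorem of Borodin and Kostochka~\cite{BK} on sparse graphs gives $(2,6)$.
Choi and Raspaud~\cite{CR} obtained $(3,5)$, which Choi, Yu, and Zhang~\cite{CYZ} lowered to $(3,4)$.
Choi, Choi, Jeong, and Suh~\cite{CCJS} obtained $(1,10)$, which Li, Liu, and Lv~\cite{LLL} lowered to $(1,9)$.
For the pairs $(4,4)$ and $(2,6)$ one may even require both classes to induce forests~\cite{CRWY,Ya}, and the pair $(3,3)$ is known when no two $5$-cycles are adjacent~\cite{WHF}.
In the other direction, no pair $(0,d)$ works~\cite{BIMOR}, and Montassier and Ochem~\cite{MO} showed that $(1,3)$ does not work.
To our knowledge, the best positive results for the whole class are the following.

\begin{thm}\label{thm:known}
Every planar graph with girth at least $5$ is
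\begin{enumerate}
\item $(3,4)$-colorable~\cite{CYZ},
\item $(2,6)$-colorable~\cite{BK}, and
\item $(1,9)$-colorable~\cite{LLL}.
\end{enumerate}
\end{thm}

Our main result strengthens the first two statements at once.
It lowers the smallest known value of $d_1+d_2$ from $7$ to $5$.

\begin{thm}\label{thm:main}
Every planar graph with girth at least $5$ is $(2,3)$-colorable.
\end{thm}

It also settles the following question, for which~\cite{CYZ} left the possible answers $2$, $3$, and $4$.

\begin{ques}[\cite{CR}]\label{ques}
Which is the least $d$ for which every planar graph with girth at least $5$ has a $(3,d)$-coloring?
\end{ques}

By Theorem~\ref{thm:main} and the example of Montassier and Ochem, the answer is $2$.
Our method improves the third statement of Theorem~\ref{thm:known} as well.

\begin{thm}\label{thm:18}
Every planar graph with girth at least $5$ is $(1,8)$-colorable.
\end{thm}

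Thus the only pairs with $d_1\le d_2$ that remain undecided are $(2,2)$ and $(1,d)$ for $4\le d\le 7$.

Our last application concerns edge decompositions.
He et al.~\cite{HHLSWZ} decomposed every planar graph with girth at least $5$ into a forest and a graph of maximum degree at most $4$.
Montassier et al.~\cite{MORZ} showed that a forest and a linear forest do not always suffice.
We determine the optimal maximum degree.

\begin{thm}\label{thm:decomp}
The edges of a planar graph with girth at least $5$ can be partitioned into a forest and a graph of maximum degree at most $3$.
The number $3$ cannot be replaced by $2$.
\end{thm}

A forest can be properly colored from any lists of size $2$.
Hence a planar graph with girth at least $5$ can be colored from any lists of size $2$ so that each vertex has at most three neighbors of its own color.
The previous bound was four~\cite{Sk}; see also~\cite{HS}.

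All three theorems follow from one structural result, Theorem~\ref{thm:plan} below.
To prove it, we order the vertices one at a time while keeping a potential function nonnegative.
The use of a submodular potential that records the remaining capacity of each vertex comes from the potential method of Borodin and Kostochka~\cite{BK} and Kostochka and Yancey~\cite{KY}.
Our potential differs in that it is defined on nested pairs of vertex sets, which lets it use planarity and not only the number of edges.
Section~\ref{sec:structure} describes what happens if the ordering cannot be continued.
In Section~\ref{sec:discharging} we rule this out by discharging, and in Section~\ref{sec:coloring} we derive the three theorems.

We close this section with the main definitions.
We write $N(v)$ for the neighborhood of $v$ in $G$, and $d_H(v)$ for the degree of $v$ in a graph $H$.
The length of the boundary walk of a face $f$ in a connected plane graph is $d(f)$.

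A {\it plan} of a graph consists of a linear order of its vertices and, for each vertex $v$, a set $P(v)$ of at most two neighbors of $v$ that precede $v$.
If $P(v)$ has exactly one element, then this element is the {\it parent} $p(v)$ of $v$, and $v$ is a {\it child} of $p(v)$.
A neighbor of $v$ is a {\it stray neighbor} of $v$ if it is neither in $P(v)$ nor a child of $v$.
In particular, if $|P(v)|=2$, then $v$ has no parent, and $v$ is a stray neighbor of both vertices of $P(v)$.

\begin{thm}\label{thm:plan}
Every planar graph with girth at least $5$ has a plan in which each vertex has at most two stray neighbors.
\end{thm}

\section{Structural Lemmas}\label{sec:structure}

In this section, $G$ is a connected graph.
A {\it partial plan} $\Pi$ on a nonempty set $R\subseteq V(G)$ is a plan of $G[R]$, where we require $G[R]$ to be connected.
For $v\in R$, let
\[
c(v)=2-(\text{the number of stray neighbors of $v$ in $G[R]$}).
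\]
A {\it pair} for $\Pi$ is a pair of sets $(A,S)$ with $A\cup R\subseteq S\subseteq V(G)$.
Let $t(A,S)$ be the number of ordered pairs $(a,x)\in A\times S$ such that $ax$ is an edge of $G$ with at least one end outside $R$.
The {\it potential} of $(A,S)$ is the integer
\[
\rho(A,S)=\sum_{v\in A\cap R}c(v)+3|A\setminus R|+|S\setminus R|-t(A,S).
\]
We call $\Pi$ {\it safe} if every pair has nonnegative potential, and we call a pair {\it tight} if its potential is $0$.

\begin{lem}\label{lem:tight}
Let $\Pi$ be a safe partial plan on $R$.
\begin{enumerate}[$(i)$]
\item We have $c(v)\ge 0$ for every $v\in R$.
\item If $(A,S)$ and $(A',S')$ are tight, then so is $(A\cap A',S\cap S')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ holds because $\rho(\{v\},R)=c(v)$.

For $(ii)$, note that $(A\cup A',S\cup S')$ and $(A\cap A',S\cap S')$ are pairs.
An ordered pair counted by $t(A,S)$ or $t(A',S')$ is counted by $t(A\cup A',S\cup S')$.
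If it is counted by both, then it is also counted by $t(A\cap A',S\cap S')$.
The other terms of $\rho$ are sums over single vertices, so
\[
\rho(A\cup A',S\cup S')+\rho(A\cap A',S\cap S')\le \rho(A,S)+\rho(A',S')=0.
\]
Both terms on the left are nonnegative, and hence both are $0$.
\end{proof}

Let $u\notin R$, and let $Q$ consist of one or two neighbors of $u$ in $R$.
Placing $u$ last in the order and setting $P(u)=Q$ gives a partial plan on $R\cup\{u\}$, which we call an {\it extension} of $\Pi$.
The next lemma gives two ways to extend safely.

\begin{lem}\label{lem:extend}
Let $\Pi$ be a safe partial plan on $R$, and let $u\notin R$.
Then $\Pi$ has a safe extension if one of the following holds:
\begin{enumerate}[$(a)$]
\item $u$ has a neighbor $v\in R$ such that every tight pair $(A,S)$ with $u\in S$ satisfies $v\in A$;
\item $u$ has two neighbors in $R$, and every tight pair $(A,S)$ with $u\in S$ satisfies $u\in A$.
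\end{enumerate}
\end{lem}

\begin{proof}
Let $M=N(u)\cap R$.
In case $(a)$ let $Q=\{v\}$, and in case $(b)$ let $Q$ consist of two vertices of $M$.
Let $\Pi'$ be the resulting extension, with functions $c'$, $t'$, and $\rho'$.

Consider a pair $(A,S)$ for $\Pi'$.
It is also a pair for $\Pi$, and $u\in S$.
Let $\varepsilon=1$ if $u\in A$, and $\varepsilon=0$ otherwise.
Let $\delta=1$ if we are in case $(a)$ and $v\in A$, and $\delta=0$ otherwise.
We compare $\rho'(A,S)$ with $\rho(A,S)$ term by term.
\begin{itemize}
\item We have $c'(u)=2-|M|+|Q|$.
Each vertex of $M$ gains $u$ as a stray neighbor, except for $v$ in case $(a)$.
Thus the first term changes by $\varepsilon(2-|M|+|Q|)-|M\cap A|+\delta$.
\item Since $u$ joins $R$, the second and third terms together change by $-3\varepsilon-1$.
\item The edges between $u$ and $M$ are no longer counted, so $t'(A,S)=t(A,S)-\varepsilon|M|-|M\cap A|$.
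\end{itemize}
Adding these changes, we obtain
\[
\rho'(A,S)=\rho(A,S)-1+\varepsilon(|Q|-1)+\delta.
\]
If $\rho(A,S)\ge 1$, then this is nonnegative.
If $(A,S)$ is tight for $\Pi$, then $\delta=1$ in case $(a)$ and $\varepsilon(|Q|-1)=1$ in case $(b)$, so $\rho'(A,S)=0$.
Therefore $\Pi'$ is safe.
\end{proof}

\begin{lem}\label{lem:stuck}
Let $\Pi$ be a safe partial plan on $R\ne V(G)$ that has no safe extension.
Then there is a tight pair $(A,S)$ with $S\ne R$ such that
\begin{enumerate}[$(i)$]
\item no edge joins $A\cap R$ to $S\setminus R$, and
\item each vertex of $A\setminus R$ has at most one neighbor in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the set of vertices outside $R$ that have a neighbor in $R$.
Since $G$ is connected, $U$ is nonempty.
Some tight pair $(A,S)$ satisfies $S\cap U\ne\emptyset$, for otherwise Lemma~\ref{lem:extend}~$(a)$ would apply to any vertex of $U$.
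Among all such pairs, choose one that minimizes $|A|+|S|$.
Note that $S\ne R$.

Let $u\in S\cap U$, and let $(A',S')$ be any tight pair with $u\in S'$.
By Lemma~\ref{lem:tight}, the pair $(A\cap A',S\cap S')$ is tight, and its second set contains $u$.
By minimality it equals $(A,S)$, so $A\subseteq A'$.

Consequently, if a vertex $u\in S\setminus R$ had a neighbor $v\in A\cap R$, then Lemma~\ref{lem:extend}~$(a)$ would apply.
If a vertex $u\in A\setminus R$ had two neighbors in $R$, then Lemma~\ref{lem:extend}~$(b)$ would apply.
Both are impossible, since $\Pi$ has no safe extension.
\end{proof}

\section{Discharging}\label{sec:discharging}

We prove two inequalities for planar graphs with girth at least $5$.
The first completes the proof of Theorem~\ref{thm:plan}, and the second is needed only for Theorem~\ref{thm:18}.
In each proof, $\mu$ denotes the charge before the rules are applied and $\mu^*$ the charge afterwards.
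The first proof takes its initial charge from~\cite{CYZ}, and its one rule is modeled on the rule used there for vertices of degree $2$.

\begin{lem}\label{lem:euler}
Let $H$ be a plane graph with girth at least $5$, and let $A\subseteq V(H)$ be nonempty.
If $k\ge 0$ vertices of $A$ lie on the boundary of one face of $H$, then
\[
\sum_{a\in A}d_H(a)\le 3|A|+|V(H)|-k-3.
\]
\end{lem}

\begin{proof}
Let $B=V(H)\setminus A$.
Deleting an edge with both ends in $B$ changes neither side of the inequality.
Deleting a vertex of $B$ with degree at most $1$ lowers the right side by $1$ and the left side by at most $1$.
After either deletion, the $k$ given vertices still lie on one face.
So we may assume that $B$ is independent and that each of its vertices has degree at least $2$.

Now every component of $H$ meets $A$, and the given vertices in a component lie on one face of that component.
By summing over the components, we may assume that $H$ is connected.
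If $H$ is a single vertex, then $k\le 1$ and the inequality holds, so assume that $H$ has an edge.
Let $f_0$ be a face whose boundary contains the $k$ given vertices.

Set $\mu(v)=d_H(v)-4$ for each vertex $v$ and $\mu(f)=d(f)-4$ for each face $f$.
By Euler's formula, the total charge is $-8$.
We apply one rule.
\begin{enumerate}[(R1)]
\item Each time a vertex of $B$ appears on the boundary walk of a face, it takes $\frac12$ from that face.
\end{enumerate}

If $a\in A$, then $\mu^*(a)=d_H(a)-4$.
If $b\in B$, then $\mu^*(b)=\frac32 d_H(b)-4\ge -1$.
Vertices of $A$ appear at least $k$ times on the boundary walk of $f_0$, so $\mu^*(f_0)\ge k-4$.

Let $f$ be a face other than $f_0$.
Since $H$ then has at least two faces, the boundary of $f$ contains a cycle, and so $d(f)\ge 5$.
As $B$ is independent, its vertices appear at most $\lfloor d(f)/2\rfloor$ times on the boundary walk of $f$.
Hence $\mu^*(f)\ge 1-2\cdot\frac12=0$ if $d(f)=5$, and $\mu^*(f)\ge\frac34 d(f)-4>0$ if $d(f)\ge 6$.

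Summing the final charges gives
\[
-8\ge \sum_{a\in A}d_H(a)-4|A|-|B|+k-4.
\]
Since $4|A|+|B|=3|A|+|V(H)|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
We may treat the components separately, so let $G$ be a connected plane graph with girth at least $5$.

We first show that a safe partial plan exists.
Take any vertex $r$, and let $R=\{r\}$ and $P(r)=\emptyset$, so that $c(r)=2$.
Let $(A,S)$ be a pair.
If $A=\emptyset$, then $\rho(A,S)=|S|-1\ge 0$.
Otherwise, Lemma~\ref{lem:euler} with $H=G[S]$ and $k=0$ gives
\[
\rho(A,S)\ge 3|A|+|S|-2-\sum_{a\in A}d_{G[S]}(a)\ge 1.
\]

Now choose a safe partial plan whose set $R$ is as large as possible.
If $R=V(G)$, then we are done by Lemma~\ref{lem:tight}~$(i)$.
Suppose that $R\ne V(G)$, and let $(A,S)$ be the tight pair given by Lemma~\ref{lem:stuck}.
Let $H=G[S\setminus R]$ and $A_0=A\setminus R$, and let $k$ be the number of vertices of $A_0$ that have a neighbor in $R$.

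By Lemma~\ref{lem:stuck}~$(i)$, every ordered pair $(a,x)$ counted by $t(A,S)$ has $a\in A_0$.
By Lemma~\ref{lem:stuck}~$(ii)$, exactly $k$ of them have $x\in R$.
Since $c(v)\ge 0$ for all $v\in R$, we obtain
\begin{equation}\label{eq:final}
0=\rho(A,S)\ge 3|A_0|+|V(H)|-\sum_{a\in A_0}d_H(a)-k.
\end{equation}
If $A_0=\emptyset$, then the right side of~\eqref{eq:final} is $|V(H)|$, which is positive.
So $A_0\ne\emptyset$.
The graph $G[R]$ is connected and disjoint from $H$, so it is drawn inside a single face of $H$.
The $k$ vertices of $A_0$ with a neighbor in $R$ all lie on the boundary of this face.
By Lemma~\ref{lem:euler}, the right side of~\eqref{eq:final} is at least $3$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cubic}
Let $H$ be a planar graph with girth at least $5$, and let $A\subseteq V(H)$.
Suppose that every vertex outside $A$ has degree $2$ or $3$ and has a neighbor in $A$.
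Then at most $4|A|$ vertices outside $A$ have degree $3$.
\end{lem}

\begin{proof}
We may assume that $H$ is a connected plane graph with at least one edge.
Set $\mu(v)=2d_H(v)-4$ for each vertex $v$ and $\mu(f)=-4$ for each face $f$.
By Euler's formula, the total charge is $-8$.
For each appearance of a vertex $v$ on the boundary walk of a face $f$, apply the following rules.
\begin{enumerate}[(R1)]
\setcounter{enumi}{1}
\item If $v\in A$, then $v$ sends $2$ to $f$.
\item If $v$, its predecessor, and its successor on the walk are all outside $A$, then $v$ sends $1$ to $f$.
\end{enumerate}

Every vertex of $A$ ends with charge $-4$.
A vertex $v\notin A$ has a neighbor in $A$, so it never uses (R3) if $d_H(v)=2$, and it uses (R3) at most once if $d_H(v)=3$.
Thus $\mu^*(v)=0$ in the first case and $\mu^*(v)\ge 1$ in the second.

Let $f$ be a face on whose boundary walk the vertices of $A$ appear $\alpha$ times.
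If $\alpha\ge 2$, then $\mu^*(f)\ge 0$ by (R2).
Suppose that $\alpha\le 1$.
Then $H$ is not a tree, since a tree would have two leaves, both in $A$.
Hence $d(f)\ge 5$, and (R3) applies to $f$ at least $5-3\alpha$ times.
So $\mu^*(f)\ge -4+2\alpha+(5-3\alpha)\ge 0$.

If $m$ vertices outside $A$ have degree $3$, then summing the final charges gives $-8\ge m-4|A|$.
\end{proof}

\section{Colorings}\label{sec:coloring}

Let $G$ be a planar graph with girth at least $5$, and fix a plan of $G$ as in Theorem~\ref{thm:plan}.
Following~\cite{CYZ}, we name each color after the maximum degree that its class may have.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Color the vertices in the order of the plan, using the colors $2$ and $3$.
A vertex $v$ receives the color $3$ if some vertex of $P(v)$ has the color $2$, and it receives the color $2$ otherwise.

Under this rule a child never has the color of its parent.
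So every neighbor of $v$ with the same color as $v$ either lies in $P(v)$ or is one of the at most two stray neighbors of $v$.
If $v$ has the color $2$, then no vertex of $P(v)$ has the color $2$.
If $v$ has the color $3$, then at most one vertex of $P(v)$ has the color $3$.
Thus we have a $(2,3)$-coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:18}]
Let $W$ be the set of vertices that have a parent.
Let $D$ be the graph obtained from $G[W]$ by deleting every edge that joins a vertex to its parent.
The neighbors of a vertex in $D$ are stray neighbors of it, so $D$ has maximum degree at most $2$.
Let $C$ be the set of vertices of degree $2$ in $D$.
For $u\in C$, let $T(u)$ consist of $u$ and its two neighbors in $D$.
Finally, let $b(v)=5$ for $v\in W$, and let $b(v)=4$ for $v\in V(G)\setminus W$.

We claim that we can choose a vertex $x_u\in T(u)$ for each $u\in C$ so that
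\begin{equation}\label{eq:load}
|\{u\in C: p(x_u)=v\}|\le b(v)\qquad\text{for every } v\in V(G).
\end{equation}
We use Hall's theorem, with $b(v)$ copies of each vertex $v$.
It suffices to show that for every $C'\subseteq C$, the set
\[
A=\{p(x): x\in T(u)\text{ for some }u\in C'\}
\]
satisfies $|C'|\le\sum_{v\in A}b(v)=4|A|+|A\cap W|$.
Since $C'\subseteq W$, we have $|C'\cap A|\le |A\cap W|$.
It remains to show that $|C'\setminus A|\le 4|A|$.

Let $H$ be the subgraph of $G$ whose vertex set is the union of $A$ and the sets $T(u)$ with $u\in C'\setminus A$, and whose edges are
\begin{itemize}
\item the two edges of $D$ at $u$, for each $u\in C'\setminus A$, and
\item the edge from $x$ to $p(x)$, for each $x\in V(H)\setminus A$.
\end{itemize}
Every $x\in V(H)\setminus A$ has its parent in $A$.
Hence $x$ is incident with exactly one edge of the second kind.
It is also incident with one or two edges of the first kind, and with two if $x\in C'$.
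Lemma~\ref{lem:cubic} now gives $|C'\setminus A|\le 4|A|$, and the claim follows.

Let $X=(V(G)\setminus W)\cup\{x_u:u\in C\}$.
Color the vertices in the order of the plan, using the colors $1$ and $8$.
A vertex of $X$ receives the color $8$, and any other vertex receives the color that its parent does not have.

Suppose that $v$ has the color $1$.
Then $v\in W$, and the parent and all children of $v$ have the color $8$.
So every neighbor of $v$ with the color $1$ is a neighbor of $v$ in $D$.
If there were two such neighbors, then $v\in C$ and all of $T(v)$ would have the color $1$.
This is impossible, since $x_v$ has the color $8$.

Suppose that $v$ has the color $8$.
A child of $v$ has the color $8$ only if it equals $x_u$ for some $u\in C$, and by~\eqref{eq:load} there are at most $b(v)$ such children.
Therefore $v$ has at most $|P(v)|+2+b(v)$ neighbors with the color $8$.
This number is $1+2+5=8$ if $v\in W$, and it is at most $2+2+4=8$ otherwise.
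Thus we have a $(1,8)$-coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
For each vertex $v$ with $P(v)\ne\emptyset$, select one edge from $v$ to $P(v)$.
Every vertex is joined to at most one earlier vertex by a selected edge, so the selected edges form a forest.
All edges from $v$ to its children are selected.
Hence the unselected edges at $v$ lead to stray neighbors of $v$ or to at most one vertex of $P(v)$, and there are at most three of them.

To see that the bound is sharp, start with the dodecahedron, which has $20$ vertices, $30$ edges, and $12$ faces.
Inside each face add a new vertex, and join it to the five vertices of that face by internally disjoint paths of length $2$.
The resulting plane graph has girth $5$, with $92$ vertices and $150$ edges.
Let $Y$ be the set of its $32$ vertices of degree more than $2$.
Every edge has an end in $Y$, and every edge of the dodecahedron has both ends in $Y$.
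Deleting the edges of a forest leaves at least $150-91=59$ edges, of which at least $30-19=11$ belong to the dodecahedron.
The remaining degrees on $Y$ therefore sum to at least $70>2|Y|$, so one of them is at least $3$.
\end{proof}

In the proof of Theorem~\ref{thm:main}, a vertex $v$ can have three neighbors of its own color only if $P(v)$ consists of two vertices with different colors.
The last example shows that sets $P(v)$ of size $2$ cannot be avoided in Theorem~\ref{thm:plan}, since a plan without them would give a decomposition into a forest and a graph of maximum degree at most $2$.
We do not know whether every planar graph with girth at least $5$ is $(2,2)$-colorable.

\end{document}
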